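\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Refl}{\mathcal{R}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\qd}{{[1]}}
\newcommand{\dip}{\upsilon}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[The Camassa--Holm flow between two backgrounds]{Long-time behavior of the conservative Camassa--Holm flow between two arbitrary ergodic backgrounds}
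\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the long-time limits of conservative Camassa--Holm solutions that need not decay at either endpoint. The backgrounds at the two endpoints may be different, and each may be periodic, almost periodic or random. No smoothness, sign condition or rate of convergence is required. For every ray $x=\xi t$, the spectral line is cut at no more than three points, which depend only on $\xi$ and the two Lyapunov exponents. On each of the resulting pieces, the limit profiles can only inherit the spectrum of one of the two endpoints, and they are reflectionless on its absolutely continuous part. In particular, a solution that connects two periodic waves approaches the isospectral set of a truncated band spectrum. This holds along every ray for summable perturbations, and in the mean over rays for all perturbations that tend to zero.
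\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm equation
\begin{align}\label{eqCH}
 u_t-u_{xxt}=2u_xu_{xx}-3uu_x+uu_{xxx}
\end{align}
is an integrable shallow water model with peaked solitons and breaking waves~\cite{CH}. Its solutions can be continued through wave breaking without loss of energy~\cite{BC,HR}. One then keeps track of an energy measure $\mu$ and solves
\begin{align}\label{eqSys}
 u_t+uu_x+P_x=0,\qquad \mu_t+(u\mu)_x=(u^3-2Pu)_x,\qquad P=\tfrac14\E^{-|\cdot|}*(u^2+\mu),
\end{align}
in the sense of distributions. The choice $\mu=u^2+u_x^2$ gives back~\eqref{eqCH}, and $\mu=u^2+u_x^2+\varrho^2$ gives the two-component Camassa--Holm system.

Eckhardt and Kostenko~\cite{EK} linearized~\eqref{eqSys} on a phase space $\mathcal D$ of step-like data, which decay rapidly at $-\infty$ and are merely bounded at $+\infty$. Their method does not allow nonzero behavior at both endpoints, and they raised the problem of long-time asymptotics~\cite[Remark~1.2]{EK}. The purpose of this article is to treat the long-time problem for general backgrounds at both endpoints. We work in the following phase space.

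\begin{definition}\label{defB}
The set $\B$ consists of all pairs $w=(u,\mu)$ of a real-valued function $u\in H^1_\loc(\R)$ and a Borel measure $\mu$ on $\R$ such that
\begin{align}
 \dip:=\mu-(u^2+u'^2)\,dx\geq0,\qquad \sup_{x\in\R}\mu([x,x+1])<\infty.
\end{align}
We fix a metric on $\B$, bounded by one, that induces locally uniform convergence of $u$ together with vague convergence of $\mu$. The translate $w(x+\cdot)$ is denoted by $S^xw$.
\end{definition}

As in~\cite{EK}, solutions are obtained as limits of multi-peakon solutions with uniformly bounded speeds. Every $w_0\in\B$ gives rise to such a global solution $w(t)$; see Proposition~\ref{propExist}. We ask what an observer moving with velocity $\xi$ eventually sees, that is, we ask for the limit points of $S^xw(t)$ as $t\to\infty$ and $x/t\to\xi$.

The answer is given in terms of the isospectral problem
\begin{align}\label{eqISP}
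 -f''+\frac14f=\frac{1}{2k}\,\omega f+\frac1{4k^2}\,\dip f,\qquad \omega=u-u''.
\end{align}
The parameter $k$ is related to the parameter $z$ of~\cite{EK} by $2kz=1$, so that a peakon with speed $k$ has the eigenvalue $k$. Let $\sigma$ be the spectrum of~\eqref{eqISP} at time zero. Each endpoint $\pm\infty$ has an essential spectrum $E_\pm\subseteq\sigma$ and an essential support $\Sigma_\pm\subseteq E_\pm$ of its absolutely continuous spectrum. Our only standing assumption is that the solutions of~\eqref{eqISP} which decay at $\pm\infty$ do so at a definite exponential rate, the \emph{Lyapunov exponent} $L_\pm(k)$. This is the case whenever $w_0$ is asymptotic, even just in the mean, to periodic, almost periodic or bounded stationary random backgrounds.

From $L_+$, $L_-$ and $\xi$ we construct two disjoint open sets $V_+(\xi)$ and $V_-(\xi)$ that cover $\R\setminus\{0\}$ except for a set $C(\xi)$ of \emph{at most three points}. Set
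\begin{align}\label{eqKxi}
 K_\xi=\bigl(E_+\cap V_+(\xi)\bigr)\cup\bigl(E_-\cap V_-(\xi)\bigr)\cup\bigl(\sigma\cap C(\xi)\bigr),
\end{align}
and let $\Refl(K_\xi)$ be the set of all pairs with spectrum in $K_\xi$ that are reflectionless on $K_\xi$. When $K_\xi$ is a finite union of intervals, these are finite-gap profiles. Our main results, Theorems~\ref{thmMain} and~\ref{thmMean}, say the following.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item Along every ray, each limit profile has its spectrum in $K_\xi$ and is reflectionless on $(\Sigma_+\cap V_+(\xi))\cup(\Sigma_-\cap V_-(\xi))$. The functions $\xi\mapsto u(\xi t,t)$ have a weak limit that depends only on $L_\pm$.
\item If $E_\pm\setminus\Sigma_\pm$ are null sets, then, with no exceptional values of $\xi$,
\begin{align}\label{eqRay}
 \dist\bigl(S^xw(t),\Refl(K_\xi)\bigr)\to0,\qquad t\to\infty,\quad x/t\to\xi.
\end{align}
\item If $L_\pm$ merely vanishes almost everywhere on $E_\pm$, then, whatever the spectral type, one has for every bounded interval $J$ that
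\begin{align}\label{eqMean}
 \int_J\dist\bigl(S^{\xi t}w(t),\Refl(K_\xi)\bigr)\,d\xi\to0,\qquad t\to\infty.
\end{align}
\end{enumerate}
For two arbitrary periodic backgrounds, \eqref{eqMean} thus holds for all perturbations that tend to zero, however slowly, and~\eqref{eqRay} holds for all summable ones (Corollary~\ref{corPer}). The backgrounds may have infinitely many gaps and incommensurate periods, and the momentum $\omega$ may change sign. In this case the sets $V_\pm(\xi)$ are found from a double obstacle problem (Proposition~\ref{propObst}).

\begin{remark}\label{remEx}
For the examples proposed in~\cite[Remark~1.2]{EK} the outcome is explicit; see the end of Section~\ref{secLT}.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The smooth step and the Laguerre peakons considered there tend to a constant $c>0$ at $+\infty$. In both cases $u(\xi t,t)\to\min(\max(\xi/3,0),c)$ uniformly in $\xi$.
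\item The peakon train $u_0(x)=\sum_{n\geq0}\E^{-|x-nl_0|}$ spreads into a fan. Put $\alpha=\tanh(l_0/4)$. For each $l\geq l_0$, on the ray
\begin{align}\label{eqFan}
 \xi=\alpha\biggl(1+\frac{2+l\coth(l/4)}{4\sinh^2(l/4)}\biggr)
\end{align}
all limit profiles are reflectionless and isospectral to the periodic train with spacing $l$ and amplitude $\alpha\coth(l/4)$.
\end{enumerate}
\end{remark}

Let us compare this with earlier work. For decaying data, the splitting into peakons was proved in~\cite{ET}, and rapidly decaying perturbations of one constant background were treated in~\cite{BKST}. The closest result to ours is due to Minakov~\cite{Mi}. It covers smooth data that approach two constants rapidly and obey a sign condition which excludes wave breaking. Soliton gas solutions defined by a Riemann--Hilbert problem are analyzed in~\cite{YGJ}. Within $\mathcal D$, Chang, Eckhardt and Kostenko~\cite{CEK} followed individual peakons of the solutions associated with Laguerre and Jacobi weights. For the Korteweg--de Vries equation, the step problem goes back to Gurevich and Pitaevskii~\cite{GP}; see~\cite{EGKT} for constant and~\cite{Bi,Zh} for finite-gap backgrounds. In generalized hydrodynamics, one expects that on a given ray each spectral value is supplied by just one of the two sides~\cite{BCDF,CDY}; a hydrodynamic limit for the Toda lattice is proved in~\cite{AN}. We know of no earlier long-time result for~\eqref{eqCH} with two different periodic backgrounds, or with almost periodic or random ones. On the other hand, the Riemann--Hilbert method yields phases and error terms whenever it applies, and we obtain neither: we do not locate the solution within $\Refl(K_\xi)$.

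Our proofs use no scattering theory. We continue the Green's function of~\eqref{eqISP} to a function of two points in space-time and study its exponential growth rate $g_\xi$ along a ray, which plays the role of the Lax--Levermore potential~\cite{LL}. It is characterized by a family of subharmonicity conditions, modeled on Kruzhkov's entropy inequalities~\cite{Kr}. Uniqueness and the bound of three cuts both come from a subharmonic form of the lemma behind de Branges' ordering theorem~\cite{dB,He}; this theorem was used for the Camassa--Holm equation in~\cite{Ec}. That spatial limit points are reflectionless on the absolutely continuous spectrum is Remling's theorem~\cite{Re}, which builds on the value distribution theory of Breimesser and Pearson~\cite{BP}. Kotani~\cite{Ko13} considered its extension to Korteweg--de Vries flows for special classes of data. We use value distribution as well. The new difficulty is that transfer matrices along a ray do not preserve the Herglotz--Nevanlinna property, and we recover this property locally in $k$ by an iteration (Lemma~\ref{lemBoot}). Statement~(C) also uses an inequality from Kotani theory~\cite{Ko84}.

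The article is organized as follows. Section~\ref{secSP} sets up the spectral theory of~\eqref{eqISP} on $\B$. In Section~\ref{secSol} we construct solutions and their two-point function. Section~\ref{secPot} is devoted to $g_\xi$ and the sets $V_\pm(\xi)$, and Section~\ref{secLim} to the spectra of limit profiles. The main theorems and the examples are in Section~\ref{secLT}.

\subsection*{Notation}
We write $\R^*=\R\setminus\{0\}$, $\C^*=\C\setminus\{0\}$, $\hat\C=\C\cup\{\infty\}$, $\C_+$ for the upper half-plane and $v^\pm=\max(\pm v,0)$. A function $f$ is \emph{symmetric} if $f(\bar k)=\overline{f(k)}$. A function defined almost everywhere is called subharmonic if it has a subharmonic representative. Recall that locally bounded subharmonic functions belong to $H^1_\loc$. For this and other standard facts about them see~\cite{Ho}. Positive constants $c$, $C$ may change from line to line.

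\section{The isospectral problem}\label{secSP}

Fix $w=(u,\mu)$ in $\B$ and set $\omega(h)=\int uh+u'h'\,dx$. We equip $H^1(\R)$ with the squared norm $\int|f'|^2+\frac14|f|^2dx$ and define a self-adjoint operator $\K$ in $H^1(\R)\oplus L^2(\R;\dip)$ by
\[
 \langle\K(f_1,f_2),(h_1,h_2)\rangle=\frac12\omega(f_1\bar h_1)+\frac12\int f_2\bar h_1+f_1\bar h_2\,d\dip.
\]
Summing over unit intervals gives $\|\K\|^2\leq C\sup_x\mu([x,x+1])$. The \emph{spectrum} $\sigma(w)$ is the spectrum of $\K$ with zero removed, and $\B_R$ denotes the set of all $w$ with $\|\K\|\leq R$.

The unit vectors $e_x=(\E^{-|\cdot-x|/2},0)$ represent point evaluation of the first component. Together with the vectors $\K e_x$ they span a dense subspace. For $x\leq y$ one computes
\begin{align}\label{eqMom}
 \langle e_x,e_y\rangle=\E^{\frac{x-y}2},\qquad \langle\K e_x,e_y\rangle=\frac12\E^{\frac{x-y}2}\biggl(u(x)+u(y)+\int_x^yu\biggr).
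\end{align}
The \emph{Green's function} is $G(k;x,y)=\langle(k-\K)^{-1}e_y,e_x\rangle$. On the diagonal,
\[
 G(k;x,x)=\int\frac{d\nu_x(\lambda)}{k-\lambda}
\]
with a probability measure $\nu_x$ whose mean is $u(x)$. An open subset of $\R^*$ is free of spectrum exactly when it is a null set for all $\nu_x$. For $w\in\B_R$ we have
\begin{align}\label{eqGb}
 |G(k;x,y)|\leq|\im k|^{-1},\qquad |G(k;x,x)|\geq|\im k|\,(|k|+R)^{-2},
\end{align}
and $\log|G(k;x,x)|$ is bounded on compact subsets of $\C\setminus[-R,R]$, uniformly in $x$ and $w$.

With the left-continuous quasi-derivative $f^\qd=kf'-\frac12u'f$, equation~\eqref{eqISP} becomes the system
\begin{align}\label{eqX}
 k\begin{pmatrix}f\\f^\qd\end{pmatrix}'=\begin{pmatrix}\frac12u'&1\\\frac14\bigl((k-u)^2-\mu\bigr)&-\frac12u'\end{pmatrix}\begin{pmatrix}f\\f^\qd\end{pmatrix}
\end{align}
with measure coefficients. Its transfer matrices have determinant one and are symmetric and analytic in $k\in\C^*$. For $w\in\B_R$ and $k$ in a compact subset of $\C^*$, the transfer matrix from $x$ to $y$ is bounded by $\E^{C(1+|x-y|)}$, and on intervals $I$ of length one every solution satisfies
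\begin{align}\label{eqBV}
 \sup_I\bigl(|f|+|f^\qd|\bigr)+\operatorname{Var}_If^\qd\leq C\|f\|_{H^1(I)}.
\end{align}
For non-real $k$, the function $G(k;\cdot,y)$ is the only element of $H^1(\R)$ that solves~\eqref{eqX} except for an additional jump of $f^\qd$ by $-1$ at $y$.

\begin{lemma}\label{lemComp}
Every $w\in\B_R$ satisfies $|u|\leq R$ and $\mu([x,x+1])\leq CR^2$. The set $\B_R$ is compact, and $G(k;x,y)$ depends continuously on $(w,x,y)\in\B_R\times\R^2$, locally uniformly in $k\in\C\setminus[-R,R]$.
\end{lemma}

\begin{proof}
The bound on $u$ follows from~\eqref{eqMom}, and the one on $\dip$ from $\int\E^{-|x-y|}d\dip(y)\leq4\|\K e_x\|^2$. For $h$ supported in a unit interval we have $|\omega(h)|\leq CR\|h\|_{H^1}$. This bounds the $L^2$ distance of $u'$ from its mean on that interval, and the mean is at most $2R$ in modulus.

Consequently, each sequence $w_n$ in $\B_R$ has a subsequence that converges to some $w\in\B$, with $u_n'\to u'$ weakly in $L^2_\loc$. Let $k$ be non-real and $y_n\to y$. The functions $f_n=G_n(k;\cdot,y_n)$ are bounded in $H^1(\R)$, so their quasi-derivatives have locally bounded variation, uniformly in $n$. Along a subsequence, $f_n$ converges locally uniformly and $f_n^\qd$ converges in $L^2_\loc$. We may thus pass to the limit in~\eqref{eqX}, which identifies the limit of $f_n$ as $G(k;\cdot,y)$. In particular, the measures $\nu_x$ converge weakly, so that $w\in\B_R$. Local uniformity in $k$ follows from Vitali's theorem.
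\end{proof}

Every solution of~\eqref{eqX} satisfies the Lagrange identity
\begin{align}\label{eqLag}
 \im\bigl(f^\qd\bar f\,\bigr)\Big|_x^y=\im k\,\biggl(\int_x^y|f'|^2+\frac14|f|^2+\frac1{4|k|^2}\int_{[x,y)}|f|^2d\dip\biggr).
\end{align}
For non-real $k$, the Green's function provides nontrivial solutions $\psi_\pm$ that lie in $H^1$ near $\pm\infty$. By~\eqref{eqLag} such solutions have no zeros, so they are unique up to a factor. We fix a base point $x_0$, which is zero unless stated otherwise, and normalize by $\psi_\pm(k,x_0)=1$. The \emph{Weyl functions} $N_\pm(k)=\mp\psi_\pm^\qd(k,x_0)$ map $\C_+$ analytically into itself, and
\begin{align}\label{eqWeyl}
 G(k;x_0,x_0)=\frac1{N_+(k)+N_-(k)},\qquad \psi_\pm=\cs\mp N_\pm\sn,
\end{align}
where $\cs$ and $\sn$ solve~\eqref{eqX} with initial values $(1,0)$ and $(0,1)$ at $x_0$.

\begin{definition}
The set $E_\pm$ consists of all $\kappa\in\R^*$ at which $N_\pm$, as a function on $\C\setminus\R$, has no meromorphic extension. The set $\Sigma_\pm$ consists of all $\kappa\in\R^*$ at which $N_\pm(\kappa+\I0)$ exists and lies in $\C_+$. We say that $w$ \emph{has Lyapunov exponents} if the limits
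\begin{align}
 L_\pm(k)=\lim_{x\to\pm\infty}-\frac2{|x|}\log|\psi_\pm(k,x)|
\end{align}
exist for all non-real $k$.
\end{definition}

A change of the base point transforms $N_\pm$ by a transfer matrix and so affects neither $E_\pm$ nor $\Sigma_\pm$. If a sum of two Herglotz--Nevanlinna functions is meromorphic, then so are both summands. Hence $E_\pm\subseteq\sigma(w)$ by~\eqref{eqWeyl}.

\begin{lemma}\label{lemLyap}
A pair has Lyapunov exponents if $x\mapsto S^xw$ is periodic or almost periodic. So does almost every pair with respect to a translation invariant probability measure on $\B_R$. The existence and the value of $L_\pm$ are unaffected if $w$ is replaced by a pair $\tilde w\in\B$ such that $\dist(S^xw,S^x\tilde w)\to0$ in the Ces\`aro sense as $x\to\pm\infty$.
\end{lemma}

\begin{proof}
The function $\varphi(w)=\log|G(k;0,1)/G(k;0,0)|$ is continuous on $\B_R$, and $\varphi(S^xw)=\log|\psi_+(k,x+1)/\psi_+(k,x)|$. By compactness, $\log|\psi_+|$ has bounded oscillation on unit intervals. Hence $\log|\psi_+(k,X)|=\int_0^X\varphi(S^xw)\,dx+O(1)$. The claims now follow from the existence of means of almost periodic functions, from Birkhoff's theorem and from uniform continuity of $\varphi$. The other endpoint is analogous.
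\end{proof}

\begin{definition}
A pair is \emph{reflectionless} on a Borel set $A\subseteq\R$ if, for every $x$, one has $\arg G(\kappa+\I0;x,x)=-\pi/2$ for almost all $\kappa\in A$. For a bounded and relatively closed set $K\subset\R^*$, we let $\Refl(K)$ be the set of all $w\in\B$ with $\sigma(w)\subseteq K$ that are reflectionless on $K$.
\end{definition}

If uniformly bounded harmonic functions on a half-disc converge pointwise, then their boundary values on the diameter converge weak-$*$ in $L^\infty$. We will use this repeatedly. Applied to $\arg G\in(-\pi,0)$, it shows that being reflectionless on a given set is a closed condition on $\B_R$.

\begin{remark}\label{remFG}
Suppose that $K\cup\{0\}$ is a union of disjoint intervals $[\alpha_j,\beta_j]$, where $0\leq j\leq n$. For $w\in\Refl(K)$, the exponential representation of Herglotz--Nevanlinna functions gives
\[
 G(k;x,x)=\frac{\prod_{j=1}^n(k-\kappa_j(x))}{\prod_{j=0}^n\sqrt{(k-\alpha_j)(k-\beta_j)}},\qquad u(x)=\sum_{j=0}^n\frac{\alpha_j+\beta_j}2-\sum_{j=1}^n\kappa_j(x),
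\]
with one point $\kappa_j(x)$ in the closure of each gap. These are the usual finite-gap formulas. In particular, $u\equiv\beta/2$ when $K=(0,\beta]$.
\end{remark}

\section{Bounded conservative solutions}\label{secSol}

A \emph{multi-peakon profile} is a pair in $\B$ for which $\omega$ and $\dip$ are finitely supported measures. The conservative flow of~\cite{BC,HR} preserves this class~\cite{HR2} as well as the spectrum~\cite{EKmp}, and hence also $\|\K\|$. We take its closure, in the spirit of~\cite{Ma,EK}.

\begin{definition}\label{defSol}
A curve $w\colon\R\to\B$ is a \emph{bounded conservative solution} if there are $R>0$ and conservative multi-peakon solutions $w_n$ with values in $\B_R$ such that $w_n(t)\to w(t)$ for every $t$.
\end{definition}

\begin{proposition}\label{propExist}
Every $w_0\in\B$ is the initial value of a bounded conservative solution. Every such solution is a continuous curve that satisfies~\eqref{eqSys} in the sense of distributions.
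\end{proposition}

\begin{proof}
By cutting off $u_0$ and $\dip_0$, we approximate $w_0$ by compactly supported pairs for which $\sup_x\mu([x,x+1])\leq M^2$ with a fixed $M$. According to~\cite[Lemma~2.6, Propositions~3.5 and~4.11]{EK}, each of them is a limit of multi-peakon profiles whose eigenvalues satisfy $|k|\leq CM$. Thus $w_0$ is a limit of multi-peakon profiles in one set $\B_R$.

For multi-peakon solutions in $\B_R$, the functions $u_n$, $P_n$ and the local masses of $\mu_n$ are uniformly bounded by Lemma~\ref{lemComp}. By~\eqref{eqSys}, the curves $w_n$ are equicontinuous as distributions, hence also in the compact space $\B_R$. The Arzel\`a--Ascoli theorem gives a subsequence with a continuous limit. Since $P_n\to P$ pointwise, one can pass to the limit in~\eqref{eqSys}.
\end{proof}

For data in $\mathcal D$, the solution constructed in~\cite{EK} is of this kind, as the proof of~\cite[Theorem~5.4]{EK} shows. We do not discuss uniqueness, because our results hold for every bounded conservative solution. From now on we fix one, along with its constant $R$. For a space-time point $p=(x_p,t_p)$, we write $G_p(k)$ and $\nu_p$ for the diagonal Green's function of $w(t_p)$ at $x_p$ and its measure.

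\begin{proposition}\label{propF}
For $p,q\in\R^2$ there are symmetric, analytic and zero-free functions $F(p,q)=F(k;p,q)$ of $k\in\C\setminus[-R,R]$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{Fi} $F(p,q)F(q,r)=F(p,r)F(q,q)$. If $t_p=t_q$ and $x_p\leq x_q$, then $F(p,q)$ is the Green's function $G(k;x_p,x_q)$ of $w(t_p)$.
\item\label{Fii} The function $kF(k;p,q)\exp\bigl(\frac12(x_q-x_p)-\frac k2(t_q-t_p)\bigr)$ is analytic at $\infty$, with value one.
\item\label{Fiii} There is a real measure $\nu_{pq}$ such that $\bigl(\begin{smallmatrix}\nu_p&\nu_{pq}\\\nu_{pq}&\nu_q\end{smallmatrix}\bigr)$ is positive semi-definite and
\begin{align}\label{eqa}
 a(k;p,q)=F(k;p,q)-\int\frac{d\nu_{pq}(\lambda)}{k-\lambda}
\end{align}
extends analytically to $\C^*$. Moreover, $\nu_{pq}=\nu_{qp}$ and $\log^+|a(k;p,q)|\leq C(1+|p-q|)$ on each compact subset of $\C^*$.
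\item\label{Fiv} For every $q$ there is a point $p$ with $t_p=0$ and $|x_p-x_q|\leq R|t_q|$ such that
\[
 \bigl|\log|F(k;p,q)|\bigr|\leq C_R(1+|k|)|t_q|+C_{R,k},\qquad k\in\C\setminus\R.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first a multi-peakon solution. In the Lagrangian description of~\cite{HR} there are functions $y$, $U$, $H$ of $(\zeta,t)$ such that $y$ and $H$ are non-decreasing in $\zeta$, $U=u(y,t)$, and $\mu$ is the image of $H_\zeta\,d\zeta$ under $y$. With $P$ evaluated at $y$, and a function $Q$ that equals $P_x(y,t)$ away from atoms of $\mu$, they satisfy
\[
 y_t=U,\quad U_t=-Q,\quad H_t=U^3-2PU,\quad P_\zeta=Qy_\zeta,\quad Q_\zeta=\bigl(P-\tfrac12U^2\bigr)y_\zeta-\tfrac12H_\zeta.
\]
The substitution $x=y(\zeta,t)$ turns~\eqref{eqX} into $\mathbf f_\zeta=\mathcal X\mathbf f$. We pair this with $\mathbf f_t=\mathcal T\mathbf f$, where
\[
 \mathcal X=\frac1k\begin{pmatrix}\frac12U_\zeta&y_\zeta\\\frac14\bigl((k-U)^2y_\zeta-H_\zeta\bigr)&-\frac12U_\zeta\end{pmatrix},\quad
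 \mathcal T=\begin{pmatrix}0&-1\\\frac14\bigl(2P-U^2-(k-U)^2\bigr)&0\end{pmatrix}.
\]
The five equations above give $\mathcal X_t-\mathcal T_\zeta+[\mathcal X,\mathcal T]=0$. Let $f_\pm(k;x,t)$ be the solutions of~\eqref{eqISP} that equal $\E^{\mp(x-kt)/2}$ for $x$ near $\pm\infty$, and let $\mathbf f_\pm$ be the corresponding vectors. Near $\pm\infty$ we have $u_x=\mp u$ and $P\pm P_x=u^2/2$, from which one checks that $\partial_t\mathbf f_\pm=\mathcal T\mathbf f_\pm$ there. Since $\partial_t\mathbf f_\pm-\mathcal T\mathbf f_\pm$ solves the equation in $\zeta$, it vanishes everywhere.

The Wronskian $kW(k)=f_+f_-^\qd-f_+^\qd f_-$ is therefore independent of $x$ and $t$. We set
\[
 F(k;p,q)=\frac{f_-(k;p)f_+(k;q)}{kW(k)}.
\]
Then~\ref{Fi} is clear. It gives $F(p,q)F(q,p)=G_pG_q$, so $F$ has no zeros off $[-R,R]$. Property~\ref{Fii} holds because $W$ and $f_\pm\E^{\pm(x-kt)/2}$ are polynomials in $1/k$ with constant term one. The zeros $\kappa$ of $W$ are the eigenvalues, and they are simple~\cite[Section~3]{EKmp}. At such a zero, $f_+$ is a multiple of $f_-$ with a factor independent of $x$ and $t$. Hence the residue of $F(p,q)$ equals $r_\kappa f_-(\kappa;p)f_-(\kappa;q)$, and the case $p=q$ shows that $r_\kappa>0$. We let $\nu_{pq}$ be the measure with these residues as point masses. This gives~\ref{Fiii} except for the bound.

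The second component of $\mathbf f_\pm$ lies on the segment between the one-sided limits of $f_\pm^\qd$. By~\eqref{eqGb} and~\eqref{eqBV}, its ratio to the first component is thus at most $C|\im k|^{-2}$ on compact subsets of $\C^*$. Along a characteristic we have $|y_t|\leq R$, and $f_\pm$ solves a second order equation in $t$ whose potential is bounded by $C_R(1+|k|)^2$. If $p$ and $q$ lie on one characteristic, this bounds $F(p,q)=G_pf_+(q)/f_+(p)$ and $F(q,p)=G_pf_-(q)/f_-(p)$ from above. As their product is $G_pG_q$, we obtain~\ref{Fiv}. For general $p$ and $q$, we follow a characteristic from $p$ to time $t_q$ and then use~\eqref{eqX}. On compact subsets of $\C^*$ this gives
\[
 |a(k;p,q)|\leq\E^{C(1+|p-q|)}|\im k|^{-3}.
\]
The sub-mean value inequality for $\log^+|a|$ removes the last factor.

All constants depend on the solution only through $R$. For a general solution, we take limits of $a$, $\nu_{pq}$ and the points in~\ref{Fiv} along a fixed free ultrafilter on the approximating sequence. These limits exist by Montel's theorem and weak compactness, and all properties persist by Lemma~\ref{lemComp}.
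\end{proof}

The objects $\sigma$, $N_\pm$, $E_\pm$, $\Sigma_\pm$ and $L_\pm$ will always refer to the initial datum $w_0$ unless stated otherwise. With $o=(x_0,0)$, we extend $\psi_\pm$ to space-time by
\begin{align}\label{eqPsi}
 \psi_+(q)=\frac{F(o,q)}{G_o},\quad \psi_-(q)=\frac{F(q,o)}{G_o},\quad\text{so that}\quad F(p,q)=G_o\psi_-(p)\psi_+(q).
\end{align}

\begin{corollary}\label{corCS}
One has $\psi_\pm(q)=\cs(q)\mp N_\pm\sn(q)$, where $\cs(q)$ and $\sn(q)$ are symmetric and analytic on $\C^*$ and bounded by $\E^{C(1+|q|)}$ on compact subsets. Moreover, $\nu_q$ is supported in $\sigma\cup\{0\}$.
\end{corollary}

\begin{proof}
The function $D(p,q)=F(q,p)-F(p,q)=a(q,p)-a(p,q)$ is analytic on $\C^*$. Define $\cs(q)$ and $\sn(q)$ by the two asserted equations. Then $\sn(q)=D(o,q)$ by~\eqref{eqWeyl} and~\eqref{eqPsi}. For $o'=(x',0)$ we recover the solutions in~\eqref{eqWeyl}, and
\[
 D(o',q)=\cs(o')\sn(q)-\sn(o')\cs(q).
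\]
Given $k\in\C^*$, we can choose $x'>x_0$ with $\sn(k;o')\neq0$, which proves the claims about $\cs(q)$. If $k\notin\sigma$, then $F(o,o)$, $F(o,o')$ and $F(o',o')$ are analytic at $k$. So are, successively, $G_o$, $G_oN_\pm$ and $G_oN_+N_-$, and hence also $G_q=G_o\psi_-(q)\psi_+(q)$.
\end{proof}

\section{The self-similar potential}\label{secPot}

The exponential size of $F$ is measured by $\gamma(p,q)=\log|F(q,p)/F(p,q)|$, which is harmonic in $k\in\C\setminus[-R,R]$. Proposition~\ref{propF} gives
\begin{align}\label{eqCoc}
 \gamma(p,q)+\gamma(q,r)=\gamma(p,r),\qquad \gamma(p,q)=-2\log|F(p,q)|+O(1)=O(1+|p-q|),
\end{align}
locally uniformly in $k$. The difference $\gamma(p,q)-(x_q-x_p)+(t_q-t_p)\re k$ is harmonic at $\infty$ and vanishes there. We are going to show that $\gamma(o,q)/t_q$ converges along rays, and begin with two lemmas on subharmonic functions.

\begin{lemma}\label{lemGlue}
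Let $d$ and $\chi_1,\dots,\chi_n\geq0$ be bounded $H^1$ functions on a disc, with $\sum\chi_j\geq c>0$ on $\{d>0\}$. Suppose that on each set $\{\chi_j>0\}$, the function $d$ agrees almost everywhere with a function $v_j$ that is bounded and subharmonic on the disc. Then $d^+$ is subharmonic.
\end{lemma}

\begin{proof}
For a test function $\varphi\geq0$ and $\delta>0$, set $h=\varphi\min(d^+/\delta,1)$ and $h_j=h\chi_j/\max(\sum\chi_i,c)$. Then $h=\sum h_j$, and $\nabla h_j=0$ almost everywhere on $\{\chi_j=0\}$. Therefore
\[
 \int\min(d^+/\delta,1)\,\nabla d\cdot\nabla\varphi\leq\int\nabla d\cdot\nabla h=\sum_j\int\nabla v_j\cdot\nabla h_j\leq0.
\]
Now let $\delta\to0$.
\end{proof}

The second lemma is a variant of results of de Branges~\cite{dB} and Heins~\cite{He}. Its proof uses Carleman's method in the form given by Alt, Caffarelli and Friedman~\cite{ACF}.

\begin{lemma}\label{lemdB}
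Let $v_1,v_2\geq0$ be symmetric subharmonic functions on $\hat\C\setminus\{0\}$ that have harmonic majorants in $\C_+$. If $v_1v_2=0$ almost everywhere, then one of them vanishes identically.
\end{lemma}

\begin{proof}
We use the variable $z=-1/k\in\C$ and may assume that neither function is constant. The least harmonic majorant $h_j$ of $v_j$ in $\C_+$ is the sum of $c_j\im z$ and a Poisson integral, and $h_j-v_j$ is a Green potential. Since $\min(v_1,v_2)=0$, the function $\min(c_1,c_2)\im z$ lies below the sum of these two potentials. Hence one of the constants is zero, say $c_2$.

For $r\geq1$, the functions $v_j(rz)/r$ are bounded by $C(1+|z|^2)/|\im z|$, and for $j=2$ they tend to zero off the real axis as $r\to\infty$. Non-negative subharmonic functions obey the Hardy--Littlewood inequality $v(z)^{1/2}\leq C\int_{|z'-z|<1}v^{1/2}$; see~\cite{Ri}. By dominated convergence, $v_1(z)=O(|z|)$ and $v_2(z)=o(|z|)$. With $I_j(r)=\int_{|z|<r}|\nabla v_j|^2$, Caccioppoli's inequality yields $I_1(r)I_2(r)=o(r^4)$.

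On the other hand, for almost all large $r$, the restrictions of $v_1$ and $v_2$ to the circle $|z|=r$ are nonzero $H^1$ functions. They are positive on disjoint sets, of angular measures $\theta_1$ and $\theta_2$. Wirtinger's inequality gives
\[
 I_j(r)\leq\int_{|z|=r}v_j\,\partial_rv_j\leq\frac{r\theta_j}{2\pi}I_j'(r).
\]
As $\theta_1+\theta_2\leq2\pi$, we get $(\log I_1I_2)'\geq4/r$. Thus $I_1I_2\geq cr^4$, which is a contradiction.
\end{proof}

For the rest of this section we assume that $w_0$ has Lyapunov exponents. Set $\ell_\eta=\eta L_+$ for $\eta\geq0$ and $\ell_\eta=\eta L_-$ for $\eta\leq0$. By~\eqref{eqCoc},
\begin{align}\label{eqInit}
 \frac{\gamma(o,(x,0))}{t}\to\ell_\eta,\qquad t\to\infty,\quad x/t\to\eta.
\end{align}
The functions $L_\pm$ are thus harmonic on $\hat\C\setminus[-R,R]$ with $L_\pm(\infty)=1$. They are non-negative by~\eqref{eqGb}, hence positive there. They are also locally bounded on $\C^*$ by Proposition~\ref{propF}~\ref{Fiii}.

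\begin{definition}\label{defPot}
A \emph{potential for $\xi\in\R$} is a symmetric function $g$, harmonic off a bounded real interval, such that:
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{Pi} $g(k)=\xi-\re k+o(1)$ as $k\to\infty$;
\item\label{Pii} $(g-\ell_\eta)^+$ and $(g-\ell_\eta)^-$ are subharmonic on $\C^*$ for every $\eta\in\R$;
\item\label{Piii} $g+\re k-\ell_{\eta_0}$ is bounded for some $\eta_0\in\R$.
\end{enumerate}
\end{definition}

This notion involves only $L_\pm$ and $\xi$. After enlarging $R$, we may take the interval to be $[-R,R]$. For large $\eta$, the functions $(g-\ell_\eta)^+$ and $(g-\ell_{-\eta})^-$ vanish on the circle $|k|=2R$, and they are bounded near zero by~\ref{Piii}. The maximum principle gives
\begin{align}\label{eqSand}
 -\eta L_-(k)\leq g(k)\leq\eta L_+(k),\qquad 0<|k|\leq2R.
\end{align}

\begin{lemma}\label{lemCompare}
Let $g_1$ and $g_2$ be potentials for $\xi_1\leq\xi_2$. Then $g_2-g_1$ is non-negative and subharmonic on $\C^*$. It vanishes if $\xi_1=\xi_2$.
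\end{lemma}

\begin{proof}
Put $d=g_1-g_2$. Fix $\eps>0$ and a disc whose closure lies in $\{0<|k|<2R\}$. By~\eqref{eqSand}, there are finitely many $\eta_j$ such that at each non-real point of the disc one of the functions $\ell_{\eta_j}$ is within $\eps/4$ of $(g_1+g_2)/2$. The functions
\[
 \chi_j=\min(g_1-\ell_{\eta_j},\,\ell_{\eta_j}-g_2)^+
\]
then have sum at least $\eps/4$ on $\{d>\eps\}$. On $\{\chi_j>0\}$ we have $d=(g_1-\ell_{\eta_j})^++(g_2-\ell_{\eta_j})^-$. Lemma~\ref{lemGlue} shows that $(d-\eps)^+$ is subharmonic on the disc, and so is $d^+$. The same applies to $d^-$. As $d$ is harmonic on $\hat\C\setminus[-R,R]$, both $d^+$ and $d^-$ are subharmonic on $\hat\C\setminus\{0\}$.

Since $|d|\leq C(1+L_++L_-)$, one of them vanishes by Lemma~\ref{lemdB}. If $d(\infty)=\xi_1-\xi_2$ is negative, it must be $d^+$. If $d(\infty)=0$, then $d$ has an extremum at $\infty$ and hence vanishes.
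\end{proof}

\begin{theorem}\label{thmPot}
For each $\xi\in\R$ there is exactly one potential $g_\xi$. If $q_n=(x_n,t_n)$ with $t_n\to\infty$ and $x_n/t_n\to\xi$, then $\gamma(o,q_n)/t_n\to g_\xi$ locally uniformly on $\C\setminus[-R,R]$.
\end{theorem}

\begin{proof}
By~\eqref{eqCoc} and Lemma~\ref{lemCompare}, it suffices to show that each subsequential limit $g$ is a potential for $\xi$. Property~\ref{Pi} follows from the behavior of $\gamma$ at $\infty$. With $p_n=(\eta t_n,0)$, we have $\gamma(p_n,q_n)/t_n\to g-\ell_\eta$ by~\eqref{eqInit}. The integral in~\eqref{eqa} is at most $|\im k|^{-1}$ in modulus, so for non-real $k$
\[
 \frac2{t_n}\log^+|a(q_n,p_n)|\to(g-\ell_\eta)^+,\qquad \frac2{t_n}\log^+|a(p_n,q_n)|\to(g-\ell_\eta)^-.
\]
The left-hand sides are subharmonic and locally uniformly bounded on $\C^*$, which proves~\ref{Pii}. Finally, let $p_n$ be the points that Proposition~\ref{propF}~\ref{Fiv} assigns to $q_n$. Along a subsequence $x_{p_n}/t_n$ has a limit $\eta_0$, and we obtain $|g-\ell_{\eta_0}|\leq2C_R(1+|k|)$. Together with~\ref{Pi}, this gives~\ref{Piii}.
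\end{proof}

We now define $V_\pm(\xi)$ as the set of all $\kappa\in\R^*$ such that $\pm g_\xi>0$ at all non-real points near $\kappa$. The set of the remaining points of $\R^*$ is $C(\xi)$. By Lemma~\ref{lemCompare}, the sets $V_+(\xi)$ increase with $\xi$ and the sets $V_-(\xi)$ decrease.

\begin{proposition}\label{propCuts}
The set $C(\xi)$ has at most three elements.
\end{proposition}

\begin{proof}
Write $g=g_\xi$. We first count the components of $\{g\neq0\}\cap\C_+$. Near $\infty$, $g$ is the real part of a symmetric conformal map $\xi-k+O(1/k)$. Hence exactly two components are unbounded, and the nodal set in $\C_+$ is a single arc near $\infty$. For a bounded component $\Omega$, let $v_\Omega$ be equal to $|g|$ on $\Omega$ and its mirror image, and zero elsewhere. This function is locally Lipschitz in $\C_+$ with $|\nabla v_\Omega|\leq|\nabla g|$. Since $|g|$ is subharmonic on $\C^*$, reflection shows that $v_\Omega\in H^1_\loc(\C^*)$. Lemma~\ref{lemGlue}, with $d=v_\Omega-\eps$, $\chi_1=v_\Omega$ and $v_1=|g|-\eps$, now shows that $v_\Omega$ is subharmonic on $\hat\C\setminus\{0\}$. It is majorized by $C+|\ell_{\eta_0}|$. By Lemma~\ref{lemdB} there is at most one bounded component, so there are at most three in total.

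The nodal set of a harmonic function in $\C_+$ contains no loops. If we continue its arcs straight through critical points, it becomes a union of properly embedded analytic curves. Each of them separates $\C_+$, so $n$ distinct ones cut $\C_+$ into at least $n+1$ pieces. Thus there are at most two curves, with at most four ends, and exactly one end goes to $\infty$.

The cluster set of any other end is a compact real interval, and we claim that it is a point. Otherwise, take an open interval $I$ whose closure lies in its interior and avoids zero. The curve crosses each vertical line over $I$ at arbitrarily small heights. As $g$ is bounded near $I$, its boundary values vanish almost everywhere on $I$, and $g$ extends harmonically across $I$ by odd reflection. But then the nodal set in $\C_+$ cannot cluster at the non-critical points in $I$, a contradiction. Hence the closure of the nodal set in $\C_+$ meets $\R$ in at most three points. Near any other real point, $g$ has a fixed sign in $\C_+$.
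\end{proof}

For periodic backgrounds, among others, the potential has a more familiar description.

\begin{proposition}\label{propObst}
Suppose that $L_\pm$ extends continuously to $\C^*$ and is harmonic off its zero set $Z_\pm$. Then $g_\xi$ is the only continuous symmetric function $g$ on $\C^*$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $g\leq0$ on $Z_+$ and $g\geq0$ on $Z_-$;
\item $g$ is superharmonic off $Z_+\cap\{g=0\}$ and subharmonic off $Z_-\cap\{g=0\}$;
\item $g+\re k$ is bounded from one side and tends to $\xi$ at $\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eqSand} and Definition~\ref{defPot}~\ref{Pii}, the functions $\eta L_+-g_\xi$ and $g_\xi+\eta L_-$ are non-negative and subharmonic for $0<|k|<2R$. Hence $g_\xi$ is both lower and upper semicontinuous, satisfies~(i), and is superharmonic off $Z_+$ and subharmonic off $Z_-$. Because $g_\xi^\pm$ are subharmonic, it is also superharmonic where it is negative and subharmonic where it is positive. This proves~(ii), and~(iii) is clear.

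Let $g_1$ and $g_2$ be two solutions. By~(i), a point with $g_1>g_2$ lies neither in $Z_-\cap\{g_1=0\}$ nor in $Z_+\cap\{g_2=0\}$. So $g_1-g_2$ is subharmonic where it is positive, and the same holds for $g_2-g_1$. By~(iii), Lemma~\ref{lemdB} applies to $(g_1-g_2)^\pm$, and we conclude as in Lemma~\ref{lemCompare}.
\end{proof}

\section{Limit profiles}\label{secLim}

Theorem~\ref{thmPot} controls $F$ only up to factors $\E^{o(t)}$. The next lemma improves this to a uniform bound, even on the real axis, near points where the potential has a fixed sign.

\begin{lemma}\label{lemBoot}
Let $D$ be a disc centered at $\kappa\in\R$ and let $T_n\to\infty$. Let $a_n$ be symmetric analytic functions on $D$ with $\log^+|a_n|\leq CT_n$, and let $\Gamma_n(k)=\int(k-\lambda)^{-1}d\tau_n(\lambda)$ with real measures $\tau_n$ on $\R$ of total variation at most one. Suppose that $A_n=a_n+\Gamma_n$ has no zeros in $D\setminus\R$ and that $T_n^{-1}\log|A_n|$ converges there to a negative function. Then the functions $a_n$ are uniformly bounded near $\kappa$.
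\end{lemma}

\begin{proof}
Let $D_r$ be the disc of radius $r$ about $\kappa$ and choose $\rho\leq1$ with $D_{5\rho}\subseteq D$. We take $n$ large and drop it from the notation. Constants may depend on $\rho$ but not on $n$. Set $M(r)=\sup_{D_r}\log^+|a|$. Since $T^{-1}\log^+|a|$ tends to zero boundedly off the real axis, the sub-mean value inequality gives $M(4\rho)=o(T)$. We claim that
\begin{align}\label{eqIter}
 M(r-2\eps)\leq C\log\frac2\eps+\frac{CM(r)^2}{T\eps^2},\qquad 2\rho\leq r\leq4\rho,\quad0<\eps\leq\frac\rho2.
\end{align}

Write $\Gamma=\Gamma'-\Gamma''$ according to the Jordan decomposition of $\tau$. The function $\beta=\log|(\Gamma'-\I)(\Gamma''-\I)|$ is harmonic in $\C_+$. With $y=\im k$, it satisfies $0\leq\beta\leq2\log(1+1/y)$ and $|\Gamma|\leq2\E^\beta$. Hence
\[
 h=M(r)+\log3+\beta-\log|A|
\]
is non-negative and harmonic in $D_r\cap\C_+$, with $h(\kappa+\I\rho)\geq cT$. Harnack's inequality and comparison with the Green function of the half-disc give $h\geq cT\eps y$ on $D_{r-\eps}\cap\C_+$. At points of this set with $y\geq\delta:=M(r)/(cT\eps)$, we obtain $|A|\leq3\E^\beta$ and so $|a|\leq5\E^\beta$. By symmetry,
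\[
 \log^+|a|\leq\log5+2\log(1+1/|y|)+M(r)\mathbf 1_{\{|y|<\delta\}}\qquad\text{on }D_{r-\eps}.
\]
Averaging over discs of radius $\eps$ proves~\eqref{eqIter}.

For $M_j=M(2\rho(1+2^{-j}))$, this reads $M_{j+1}\leq C_1(j+1)+C_14^jM_j^2/T$. Put $\theta=1/(16C_1)$, so that $M_0\leq\theta T$. If $M_j\leq\theta8^{-j}T$ and $8^j\leq\sqrt T$, then both terms on the right are at most $\frac12\theta8^{-j-1}T$, because $T$ is large. By induction we arrive at $M(2\rho)\leq\theta\sqrt T$. A last application of~\eqref{eqIter}, with $r=2\rho$ and $\eps=\rho/2$, gives $M(\rho)\leq C$.
\end{proof}

The following theorem does not require Lyapunov exponents.

\begin{theorem}\label{thmLoc}
Let $q_n=(x_n,t_n)$ and $T_n\to\infty$ satisfy $|q_n|\leq CT_n$. Suppose that $\gamma(o,q_n)/T_n\to g$ on $\C\setminus\R$ and that $S^{x_n}w(t_n)\to\hat w$. Let $V_\pm$ be the set of all $\kappa\in\R^*$ such that $\pm g>0$ at all non-real points near $\kappa$. Then:
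\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item $\sigma(\hat w)\subseteq\sigma$ and $\sigma(\hat w)\cap V_\pm\subseteq E_\pm$;
\item $\hat w$ is reflectionless on $\Sigma_\pm\cap V_\pm$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat the upper sign; for the lower one, exchange $F(o,q)$ and $F(q,o)$. By~\eqref{eqCoc}, $g$ does not change if we move the base point or add a constant to all $x_n$. It is therefore enough to consider the limit $\hat G$ of $G_n=G_{q_n}$ and the weak limit $\hat\nu$ of $\nu_n=\nu_{q_n}$. We abbreviate $\psi_\pm=\psi_\pm(q_n)$, $\cs=\cs(q_n)$ and $\sn=\sn(q_n)$.

(i) The first inclusion follows from Corollary~\ref{corCS}. Let $\kappa\in V_+\setminus E_+$. If $N_+$ has a pole at $\kappa$, we move the base point to a place where the solution $\sn(\kappa,\cdot)$ in~\eqref{eqWeyl} does not vanish, which removes the pole. So $N_+$ is analytic on a disc about $\kappa$, on which we may assume that $g>0$ off the axis. By Corollary~\ref{corCS}, the functions $2T_n^{-1}\log|\psi_+|$ are subharmonic and locally uniformly bounded from above on this disc. They converge to $-g$ off the axis. Their subharmonic limit is negative everywhere by the maximum principle, and Hartogs' lemma shows that $\psi_+\to0$ locally uniformly on the disc. From $G_n=G_o\psi_+^2+\psi_+\sn$ we get $\nu_n=\psi_+^2\nu_o$ on its diameter. Hence $\hat\nu$ vanishes there.

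(ii) It suffices to prove that $\arg\hat G=-\pi/2$ almost everywhere on $\Sigma_+$ near each point $\kappa\in V_+$ that is not an atom of $\nu_o$ or $\hat\nu$. Write $A_n=F(o,q_n)=a_n+\Gamma_n$ as in~\eqref{eqa}, with $\tau_n=\nu_{oq_n}$. By Lemma~\ref{lemBoot}, there is a disc $D_\rho$ about $\kappa$ on which the $a_n$ are uniformly bounded and $A_n\to0$ off the axis. We choose it so small that $\nu_o$ and $\hat\nu$ give mass less than $1/2$ to its closure. The Cauchy transform of any weak limit point of $\tau_n$ agrees with a limit point of $-a_n$, so it is analytic in $D_\rho$. Hence $\tau_n\to0$ vaguely on $D_\rho\cap\R$.

Our first aim is to show that for large $n$ the matrix
\[
 \mathbf M_n=\begin{pmatrix}G_o&A_n\\A_n&G_n\end{pmatrix}
\]
has negative definite imaginary part on $D_{\rho/4}\cap\C_+$. Choose a continuous function $0\leq\chi\leq1$ with compact support in $D_\rho\cap\R$ that equals one on $D_{\rho/2}\cap\R$, and write
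\[
 \mathbf M_n(k)=\int\frac{\chi(\lambda)}{k-\lambda}\,d\begin{pmatrix}\nu_o&\tau_n\\\tau_n&\nu_n\end{pmatrix}(\lambda)+\mathbf H_n(k).
\]
The first term has non-positive imaginary part by Proposition~\ref{propF}~\ref{Fiii}. The diagonal entries of $\mathbf H_n$ are Cauchy transforms of positive measures on $[-R,R]$ with mass at least $1/2$, so their imaginary parts are at most $-c\im k$. The off-diagonal entry is symmetric, analytic and locally uniformly bounded on $D_{\rho/2}$. It tends to zero off the axis, hence locally uniformly. Its imaginary part is therefore $o(1)\im k$ on $D_{\rho/4}$, which proves the assertion.

It follows that the function
\[
 \Phi_n=(\mathbf M_n^{-1})_{11}=\frac{G_n}{G_oG_n-A_n^2}=\frac{\psi_-}{\sn}=X_n+N_-,\qquad X_n=\frac{\cs}{\sn},
\]
maps $D_{\rho/4}\cap\C_+$ into $\C_+$. It converges there to $1/G_o=N_++N_-$. The function $X_n$ is meromorphic and real on the real axis. From now on we consider boundary values on $I=\Sigma_+\cap D_{\rho/4}$, and $\rightharpoonup$ denotes weak-$*$ convergence in $L^\infty(I)$.

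For each $s>0$, the functions $\E^{\I s\Phi_n}$ are bounded and analytic on the half-disc. Hence $\E^{\I s\Phi_n}\rightharpoonup\E^{\I s(N_++N_-)}$, and canceling the nonzero factor $\E^{\I sN_-}$ gives $\E^{\I sX_n}\rightharpoonup\E^{\I sN_+}$. The right-hand side is the characteristic function of the Cauchy distribution with center $\re N_+$ and width $\im N_+>0$. This distribution is thus the Young measure of the sequence $X_n$. Because it is symmetric about its center,
\[
 \alpha_n:=\arg(N_+-X_n)\rightharpoonup\frac\pi2.
\]
From the convergence of $\Phi_n$ in the half-disc, we also have
\[
 \beta_n:=\arg(X_n+N_-)\rightharpoonup\vartheta:=\arg(N_++N_-).
\]
All three arguments are taken in $[0,\pi]$. Since $N_++N_-$ is the sum of the other two numbers, $\vartheta$ lies between $\alpha_n$ and $\beta_n$, and so does $\alpha_n+\beta_n-\vartheta$. The identity
\[
 G_n=-\sn^2\,\frac{(N_+-X_n)(X_n+N_-)}{N_++N_-}
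\]
therefore gives $\arg G_n=\alpha_n+\beta_n-\vartheta-\pi$ for the branch with values in $[-\pi,0]$. Thus $\arg G_n\rightharpoonup-\pi/2$. As $\arg G_n\rightharpoonup\arg\hat G$ as well, the proof is complete.
\end{proof}

\begin{remark}\label{remRemling}
Take $q_n=(x_n,0)$ with $x_n\to-\infty$ and $T_n=|x_n|$. By~\eqref{eqGb}, every subsequential limit $g$ is non-positive. It equals $-1$ at $\infty$, so $V_-=\R^*$. We recover Remling's theorem for~\eqref{eqISP}: for any $w_0\in\B$, all limit points of $S^xw_0$ as $x\to-\infty$ are reflectionless on $\Sigma_-$.
\end{remark}

\section{Long-time behavior}\label{secLT}

Throughout this section, $w$ is a bounded conservative solution whose initial datum has Lyapunov exponents. We set $V_\pm(\pm\infty)=\R^*$ and $V_\mp(\pm\infty)=C(\pm\infty)=\emptyset$, and define $K_\xi$ by~\eqref{eqKxi} for all $\xi\in[-\infty,\infty]$. This set is closed in $\R^*$, as it arises from $\sigma$ by removing the open sets $V_\pm(\xi)\setminus E_\pm$. For real $\xi$, we define the real number $m(\xi)$ by
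\[
 g_\xi(k)=\xi-\re k-m(\xi)\re\frac1k+O(k^{-2}),\qquad k\to\infty.
\]
We only consider $t\to\infty$, since the symmetry $(x,t)\mapsto(-x,-t)$ covers negative times.

\begin{theorem}\label{thmMain}
The sets $V_\pm(\xi)$ and the function $m$ depend on the solution only through $L_\pm$, and $C(\xi)$ has at most three elements. Moreover:
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{Mi} If $t_n\to\infty$ and $x_n/t_n\to\xi\in[-\infty,\infty]$, then every limit point of $S^{x_n}w(t_n)$ has its spectrum in $K_\xi$ and is reflectionless on $(\Sigma_+\cap V_+(\xi))\cup(\Sigma_-\cap V_-(\xi))$.
\item\label{Mii} If $E_\pm\setminus\Sigma_\pm$ are null sets, then~\eqref{eqRay} holds for every $\xi\in[-\infty,\infty]$.
\item\label{Miii} As $t\to\infty$, the functions $\xi\mapsto u(\xi t,t)$ converge to $m'$ weak-$*$ in $L^\infty(\R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
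The first sentence summarizes Theorem~\ref{thmPot} and Proposition~\ref{propCuts}. For real $\xi$, claim~\ref{Mi} follows from Theorems~\ref{thmPot} and~\ref{thmLoc} with $T_n=t_n$. For $\xi=\pm\infty$, we take $T_n=|x_n|$ and note that $\gamma(o,q_n)/T_n\to\pm L_\pm$ by~\eqref{eqCoc} and~\eqref{eqInit}. Claim~\ref{Mii} follows from~\ref{Mi} because $\B_R$ is compact. Finally, for $x\leq y$ we obtain from~\eqref{eqMom} that
\[
 \gamma((x,t),(y,t))=y-x-\re\frac1k\int_x^yu(\cdot,t)+O(k^{-2}),\qquad k\to\infty.
\]
Comparing coefficients in Theorem~\ref{thmPot} gives $\int_{\xi_1}^{\xi_2}u(\xi t,t)\,d\xi\to m(\xi_2)-m(\xi_1)$. Since $|u|\leq R$, this proves~\ref{Miii}.
\end{proof}

A slowly decaying perturbation need not preserve the absolutely continuous spectrum, but it does preserve the Lyapunov exponents. This is enough for convergence in the mean.

\begin{theorem}\label{thmMean}
If $L_\pm(\kappa+\I0)=0$ for almost all $\kappa\in E_\pm$, then~\eqref{eqMean} holds for every bounded interval $J$.
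\end{theorem}

\begin{proof}
Every sequence $t_n\to\infty$ has a subsequence along which the maps $\xi\mapsto S^{\xi t_n}w(t_n)$ from $J$ to $\B_R$ generate a Young measure $(\PP_\xi)_{\xi\in J}$. The set $\Refl(K_\xi)$ is the intersection of a decreasing and an increasing family of compact sets, so the distance to it is measurable in $\xi$ (the distance to the empty set being one). It therefore suffices to show that $\PP_\xi(\Refl(K_\xi))=1$ for almost all $\xi$. By Theorem~\ref{thmMain}~\ref{Mi}, every point $(\xi,\hat w)$ in the support of $d\xi\otimes\PP_\xi$ satisfies $\sigma(\hat w)\subseteq K_\xi$. It remains to prove that almost all of these $\hat w$ are reflectionless on $K_\xi$.

Fix $\xi_1<\xi_2$ in $J$, and put $\PP=\int_{\xi_1}^{\xi_2}\PP_\xi\,d\xi$ and $d=g_{\xi_2}-g_{\xi_1}$. The measure $\PP$ is translation invariant, since a fixed translation changes $\xi$ by $O(1/t_n)$. Let us mark with a hat all objects that belong to the integration variable $\hat w$. The increment $\gamma((x,t),(x+1,t))$ is the value at $S^xw(t)$ of the continuous function
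\[
 \hat w\mapsto\log\biggl|\frac{\hat G(k;0,0)\hat G(k;1,1)}{\hat G(k;0,1)^2}\biggr|=\log|\hat\psi_-(k,1)|^2+\log\biggl|\frac{\hat G(k;0,0)}{\hat G(k;1,1)}\biggr|.
\]
We integrate over $\xi_1t_n\leq x\leq\xi_2t_n$ and divide by $t_n$. Then~\eqref{eqCoc}, Theorem~\ref{thmPot} and the invariance of $\PP$ give $d(k)=\int\log|\hat\psi_-(k,1)|^2d\PP$ for $k\in\C_+$. If $\hat N_-^1$ denotes the Weyl function of $S^1\hat w$, then~\eqref{eqLag} yields
\[
 |\hat\psi_-(k,1)|^2\im\hat N_-^1(k)\geq\im\hat N_-(k)+c\im k.
\]
For fixed $k$, the function $\log\im\hat N_-(k)$ is Borel measurable and bounded on $\B_R$. Using invariance once more, we arrive at Kotani's inequality
\begin{align}\label{eqKot}
 \int\log\biggl(1+\frac{cy}{\im\hat N_-(\kappa+\I y)}\biggr)d\PP\leq d(\kappa+\I y),\qquad \kappa\in\R,\quad y>0.
\end{align}

Let $A=(E_+\cap V_+(\xi_1))\cup(E_-\cap V_-(\xi_2))$. By~\eqref{eqSand}, we have $0\leq d\leq g_{\xi_2}\leq\eta L_+$ near the first part of $A$ and $0\leq d\leq-g_{\xi_1}\leq\eta L_-$ near the second. Hence $d(\kappa+\I0)=0$ almost everywhere on $A$. By Lemma~\ref{lemCompare}, $d$ is subharmonic with Riesz measure on the real axis. Locally, $\partial_yd$ is thus the sum of a smooth function and the Poisson integral of a finite measure, and so it stays bounded as $y\to0$ for almost all $\kappa$. Consequently, $d(\kappa+\I y)=O(y)$ for almost all $\kappa\in A$.

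Now divide~\eqref{eqKot} by $y$ and let $y\to0$. The integrand tends to $\infty$ wherever $\im\hat N_-(\kappa+\I0)=0$, so this event is a $\PP$-null set by Fatou's lemma. Fubini's theorem shows that $\hat\Sigma_-$ contains almost all of $A$ for $\PP$-almost every $\hat w$. By Poincar\'e recurrence, almost every $\hat w$ is a limit point of $S^x\hat w$ as $x\to-\infty$. Remark~\ref{remRemling} then shows that it is reflectionless on $A$.

We apply this to all rational $\xi_1<\xi_2$ in $J$. The Lebesgue measures of the sets $E_\pm\cap V_\pm(\xi)$ are monotone in $\xi$. At each of their common points of continuity, the sets $A$ with $\xi_1<\xi<\xi_2$ exhaust $K_\xi$ up to a null set. This completes the proof.
\end{proof}

For periodic backgrounds, all hypotheses can be read off the initial datum.

\begin{corollary}\label{corPer}
Let $w_+$ and $w_-$ be periodic pairs in $\B$, with arbitrary periods. Let $w_0\in\B$ and set
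\[
 \eps_n=\|u_0-u_\pm\|_{H^1(n,n+1)}+|\dip_0-\dip_\pm|([n,n+1]),\qquad\pm n>0.
\]
If $\eps_n\to0$ as $|n|\to\infty$, then $E_\pm=\sigma(w_\pm)$, the potential $g_\xi$ solves the obstacle problem of Proposition~\ref{propObst} with $Z_\pm=\sigma(w_\pm)$, and~\eqref{eqMean} holds. If $\sum\eps_n<\infty$, then~\eqref{eqRay} holds for every $\xi\in[-\infty,\infty]$.
\end{corollary}

\begin{proof}
We consider the right endpoint. Let $\Delta$ be the trace of the monodromy matrix of~\eqref{eqX} for $w_+$. By Floquet theory, $\sigma(w_+)$ is the set of all $\kappa\in\R^*$ with $|\Delta(\kappa)|\leq2$, and equality holds only on a discrete set. The Lyapunov exponent of $w_+$ is continuous on $\C^*$, vanishes exactly on $\sigma(w_+)$ and is harmonic elsewhere. It equals $L_+$ by Lemma~\ref{lemLyap}.

Consider a pair that agrees with $w_0$ near $+\infty$ and with $w_+$ near $-\infty$. Since $\eps_n\to0$, its sesquilinear form for~\eqref{eqISP} on $H^1(\R)$ is a compact perturbation of the periodic one. By the analytic Fredholm theorem, its Green's function is meromorphic on $\C^*\setminus\sigma(w_+)$. Hence $E_+\subseteq\sigma(w_+)$. Conversely, near a point $\kappa\notin E_+$ we may take $\psi_+$ to be analytic, as in the proof of Theorem~\ref{thmLoc}. Then $L_+$ is superharmonic near $\kappa$, so $L_+(\kappa)>0$. Thus $E_+=\sigma(w_+)$, and Proposition~\ref{propObst} and Theorem~\ref{thmMean} apply.

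For the last claim we follow an argument of Simon~\cite{Si}. If $|\Delta(\kappa)|<2$, the periodic transfer matrices at $\kappa$ are bounded. When $\sum\eps_n<\infty$, the perturbation of the coefficients in~\eqref{eqX} has finite total variation on $[0,\infty)$. By Gronwall's lemma, the transfer matrices of $w_0$ between any two points of this half-line are then bounded too. A second application shows that at $k=\kappa+\I y$, the transfer matrix from $0$ to $x$ and its inverse are bounded by $C\E^{Cyx}$. Hence $|\psi_+|+|\psi_+^\qd|\geq c\,\E^{-Cyx}$, and~\eqref{eqBV} and~\eqref{eqLag} give $\im N_+(\kappa+\I y)\geq c$ for small $y>0$. So $E_+\setminus\Sigma_+$ is a null set, and Theorem~\ref{thmMain}~\ref{Mii} applies.
\end{proof}

\begin{remark}
In the situation of Corollary~\ref{corPer}, the set $K_\xi$ consists of bands of the two backgrounds, cut at no more than three points, and possibly of some of these points themselves. A pair that is reflectionless on a band has this band in its spectrum, so the spectrum of every element of $\Refl(K_\xi)$ is all of $K_\xi$ up to isolated points. Constant and periodic multi-peakon backgrounds have finitely many bands. For them, $\Refl(K_\xi)$ consists of the finite-gap profiles of Remark~\ref{remFG}, with degenerate intervals allowed.
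\end{remark}

We finish by deriving the statements of Remark~\ref{remEx}. In these examples $E_-=\emptyset$ and $\sigma=E_+=[\alpha,\beta]\setminus\{0\}$ with $0\leq\alpha<\beta$. For $\alpha<b\leq\beta$, consider
\[
 g(k)=-\re\int_b^k\sqrt{\frac{\lambda-b}{\lambda-\alpha}}\,\biggl(1+\frac{b-\alpha}{2\lambda}\biggr)d\lambda,
\]
where the square root is cut along $[\alpha,b]$ and tends to one at $\infty$. This function is continuous on $\C^*$ and harmonic off $[\alpha,b]$. It vanishes on $(\alpha,b)$ with positive normal derivatives, it is negative on $(b,\infty)$, and $g+\re k$ is bounded from below. By Proposition~\ref{propObst}, it equals $g_\xi$ with $\xi=\lim_{k\to\infty}(g+\re k)$. Evaluating this limit, we find that
\begin{align}\label{eqEx}
 K_\xi=[\alpha,b]\setminus\{0\}\qquad\text{for}\qquad\xi=\frac{\alpha+b}2+\frac{b-\alpha}2\sqrt{\frac b\alpha}\,\log\frac{\sqrt b+\sqrt\alpha}{\sqrt b-\sqrt\alpha},
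\end{align}
which is to be read as $\xi=3b/2$ when $\alpha=0$. By monotonicity of $V_\pm$, we have $K_\xi=E_+$ beyond the ray with $b=\beta$. For $\xi\leq\alpha$, the potential is $\xi-\re k$, so that $K_\xi\subseteq\{\xi\}$.

The smooth step and the Laguerre peakons of~\cite[Remark~1.2]{EK} satisfy $\dip_0=0$ and $u_0-c\in H^1[0,\infty)$, with $c=1$ and $c=1/4$ respectively. Their spectral measures, given there, have positive densities and correspond to $\alpha=0$ and $\beta=2c$. Theorem~\ref{thmMain}~\ref{Mii} and Remark~\ref{remFG} show that $u(x,t)\to b/2=\xi/3$ for $0<\xi\leq3c$. The limit is zero for smaller $\xi$ and $c$ for larger $\xi$. It is uniform because all $\xi\in[-\infty,\infty]$ are covered.

For a train $\mathsf h\sum_n\E^{-|x-nl|}$, with $n$ ranging over all integers or over the non-negative ones, we have $\K=\mathsf h\sum_n\langle\,\cdot\,,e_{nl}\rangle e_{nl}$. Its nonzero spectrum is that of the Toeplitz matrix $(\mathsf h\,\E^{-|n-j|l/2})_{n,j}$, namely $[\mathsf h\tanh(l/4),\mathsf h\coth(l/4)]$. The half-infinite train differs from the periodic one by an exponentially small term at $+\infty$, so both parts of Corollary~\ref{corPer} apply. Substituting $b=\alpha\coth^2(l/4)$ into~\eqref{eqEx} gives~\eqref{eqFan}.

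\begin{thebibliography}{99}

\bibitem{AN} A.\ Aggarwal and M.\ Nicoletti, {\em Hydrodynamic limit of the Toda lattice}, arXiv:2611.23805.

\bibitem{ACF} H.\ W.\ Alt, L.\ A.\ Caffarelli and A.\ Friedman, {\em Variational problems with two phases and their free boundaries}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 282} (1984), 431--461.

\bibitem{BCDF} B.\ Bertini, M.\ Collura, J.\ De Nardis and M.\ Fagotti, {\em Transport in out-of-equilibrium XXZ chains: exact profiles of charges and currents}, Phys.\ Rev.\ Lett.\ {\bf 117} (2016), 207201.

\bibitem{Bi} R.\ F.\ Bikbaev, {\em Structure of a shock wave in the theory of the Korteweg--de Vries equation}, Phys.\ Lett.\ A {\bf 141} (1989), 289--293.

\bibitem{BKST} A.\ Boutet de Monvel, A.\ Kostenko, D.\ Shepelsky and G.\ Teschl, {\em Long-time asymptotics for the Camassa--Holm equation}, SIAM J.\ Math.\ Anal.\ {\bf 41} (2009), 1559--1588.

\bibitem{dB} L.\ de Branges, {\em Hilbert Spaces of Entire Functions}, Prentice-Hall, Englewood Cliffs, 1968.

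\bibitem{BP} S.\ V.\ Breimesser and D.\ B.\ Pearson, {\em Asymptotic value distribution for solutions of the Schr\"odinger equation}, Math.\ Phys.\ Anal.\ Geom.\ {\bf 3} (2000), 385--403.

\bibitem{BC} A.\ Bressan and A.\ Constantin, {\em Global conservative solutions of the Camassa--Holm equation}, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 183} (2007), 215--239.

\bibitem{CH} R.\ Camassa and D.\ D.\ Holm, {\em An integrable shallow water equation with peaked solitons}, Phys.\ Rev.\ Lett.\ {\bf 71} (1993), 1661--1664.

\bibitem{CDY} O.\ A.\ Castro-Alvaredo, B.\ Doyon and T.\ Yoshimura, {\em Emergent hydrodynamics in integrable quantum systems out of equilibrium}, Phys.\ Rev.\ X {\bf 6} (2016), 041065.

\bibitem{CEK} X.-K.\ Chang, J.\ Eckhardt and A.\ Kostenko, {\em Infinite-peakon solutions of the Camassa--Holm equation}, arXiv:2509.23826.

\bibitem{Ec} J.\ Eckhardt, {\em Unique solvability of a coupling problem for entire functions}, Constr.\ Approx.\ {\bf 49} (2019), 123--148.

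\bibitem{EKmp} J.\ Eckhardt and A.\ Kostenko, {\em An isospectral problem for global conservative multi-peakon solutions of the Camassa--Holm equation}, Comm.\ Math.\ Phys.\ {\bf 329} (2014), 893--918.

\bibitem{EK} J.\ Eckhardt and A.\ Kostenko, {\em The conservative Camassa--Holm flow with step-like irregular initial data}, Proc.\ Lond.\ Math.\ Soc.\ (3) {\bf 130} (2025), e70050.

\bibitem{ET} J.\ Eckhardt and G.\ Teschl, {\em On the isospectral problem of the dispersionless Camassa--Holm equation}, Adv.\ Math.\ {\bf 235} (2013), 469--495.

\bibitem{EGKT} I.\ Egorova, Z.\ Gladka, V.\ Kotlyarov and G.\ Teschl, {\em Long-time asymptotics for the Korteweg--de Vries equation with steplike initial data}, Nonlinearity {\bf 26} (2013), 1839--1864.

\bibitem{GP} A.\ V.\ Gurevich and L.\ P.\ Pitaevskii, {\em Nonstationary structure of a collisionless shock wave}, Sov.\ Phys.\ JETP {\bf 38} (1974), 291--297.

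\bibitem{He} M.\ Heins, {\em On a notion of convexity connected with a method of Carleman}, J.\ Analyse Math.\ {\bf 7} (1959), 53--77.

\bibitem{HR} H.\ Holden and X.\ Raynaud, {\em Global conservative solutions of the Camassa--Holm equation---a Lagrangian point of view}, Comm.\ Partial Differential Equations {\bf 32} (2007), 1511--1549.

\bibitem{HR2} H.\ Holden and X.\ Raynaud, {\em Global conservative multipeakon solutions of the Camassa--Holm equation}, J.\ Hyperbolic Differ.\ Equ.\ {\bf 4} (2007), 39--64.

\bibitem{Ho} L.\ H\"ormander, {\em Notions of Convexity}, Birkh\"auser, Boston, 1994.

\bibitem{Ko84} S.\ Kotani, {\em Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, in: Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, Amsterdam, 1984, 225--247.

\bibitem{Ko13} S.\ Kotani, {\em On limit set of KdV flow: An extension of Remling theorem}, arXiv:1304.6785.

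\bibitem{Kr} S.\ N.\ Kruzhkov, {\em First order quasilinear equations in several independent variables}, Math.\ USSR-Sb.\ {\bf 10} (1970), 217--243.

\bibitem{LL} P.\ D.\ Lax and C.\ D.\ Levermore, {\em The small dispersion limit of the Korteweg--de Vries equation.\ I}, Comm.\ Pure Appl.\ Math.\ {\bf 36} (1983), 253--290.

\bibitem{Ma} V.\ A.\ Marchenko, {\em The Cauchy problem for the KdV equation with non-decreasing initial data}, in: What is Integrability?, Springer, Berlin, 1991, 273--318.

\bibitem{Mi} A.\ Minakov, {\em Asymptotics of step-like solutions for the Camassa--Holm equation}, J.\ Differential Equations {\bf 261} (2016), 6055--6098.

\bibitem{Re} C.\ Remling, {\em The absolutely continuous spectrum of Jacobi matrices}, Ann.\ of Math.\ (2) {\bf 174} (2011), 125--171.

\bibitem{Ri} J.\ Riihentaus, {\em On a theorem of Avanissian--Arsove}, Exposition.\ Math.\ {\bf 7} (1989), 69--72.

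\bibitem{Si} B.\ Simon, {\em Bounded eigenfunctions and absolutely continuous spectra for one-dimensional Schr\"odinger operators}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 124} (1996), 3361--3369.

\bibitem{YGJ} D.\ Yan, X.\ Geng and M.\ Jia, {\em Long-time asymptotics of a full Camassa--Holm soliton gas}, arXiv:2606.10727.

\bibitem{Zh} X.\ Zhu, {\em Direct scattering for the KdV equation with a step-like finite-gap potential: A Riemann--Hilbert approach}, arXiv:2603.02905.

\end{thebibliography}

\end{document}
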